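\documentclass[11pt]{amsart}
\usepackage{amssymb}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\cf}{cf}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Torsion products, lattices and filters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eklof, Huisgen-Zimmermann and Shelah proved that weak productive
boundedness of an Ore domain implies productive boundedness. We extend
their theorem, in ZFC, to all rings and all infinite cardinals $\kappa$.
For commutative rings we obtain an exact criterion: every torsion direct
product has all but fewer than $\kappa$ of its factors annihilated by a
single nonzero element if and only if every family of ideals with zero
intersection has a subfamily of size at most $\kappa$ with zero
intersection. We also settle the question whether productive boundedness
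implies transversal boundedness of the dual ideal lattice. It does for
commutative rings, but not for Ore domains.
\end{abstract}

\maketitle

\section{Introduction}

Call a right module over a ring $R$ \emph{torsion} if each of its elements
has nonzero annihilator; over a right Ore domain this is the usual notion.
Let $\kappa$ be an infinite cardinal. We study the following problem, which
was considered for Ore domains and $\kappa=\aleph_0$ in \cite{gz},
\cite{bg} and \cite{ehs}:
\begin{quote}
Suppose that a direct product $\prod_{i\in I}M_i$ of $R$-modules is torsion.
Must some nonzero element of $R$ annihilate all but fewer than $\kappa$ of
the factors?
\end{quote}
If the answer is always yes, we say that $R$ is \emph{$\kappa$-productively
bounded}. We say that $R$ is \emph{weakly $\kappa$-productively bounded} if
every torsion product has fewer than $\kappa$ faithful factors. Here and
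below, the prefix $\kappa$ is dropped when $\kappa=\aleph_0$.

Productive boundedness was established for Ore domains of countable Krull
dimension by Goodearl and Zimmermann-Huisgen \cite{gz}, and for commutative
noetherian domains by Bergman and Galvin \cite{bg}. The strongest general
results known to us are those of Eklof, Huisgen-Zimmermann and Shelah
\cite{ehs}. Their main theorem, proved by an analysis of p-points, says that
a weakly productively bounded Ore domain is productively bounded. We show
that the two properties coincide for every ring and every infinite cardinal,
regular or singular (Section 2). In place of p-points we use a lemma which
splits a family of ideals into $\kappa$ disjoint subfamilies with zero
intersection.

Both properties have counterparts for lattices. Let $L_V$ be the dual of the
submodule lattice of a module $V$; thus $L_R$ is the dual of the lattice of
right ideals. A \emph{transversal} of a family $(X_i)_{i\in I}$ of nonempty
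subsets of $L_V$ is an element $(A_i)_{i\in I}$ of $\prod_{i\in I}X_i$, and
it is \emph{bounded} if $\bigcap_{i\in I}A_i\neq0$. Consider the families
$(X_i)_{i\in I}$ which have only bounded transversals. The lattice $L_V$ is
\emph{$\kappa$-transversally bounded} if, in each such family,
$\bigcap X_i=0$ for fewer than $\kappa$ indices $i$. It is \emph{uniformly
$\kappa$-transversally bounded} if, for each such family, some nonzero
element of $V$ lies in $\bigcap X_i$ for all but fewer than $\kappa$
indices $i$.

For an Ore domain $R$ and $\kappa=\aleph_0$, these two properties of $L_R$
are equivalent \cite[Theorem 5]{ehs}, and they imply productive boundedness.
The converse was left open in \cite{ehs}. For commutative domains with Krull
dimension it was proved in \cite[Theorem 8]{ehs}, by way of the countable
case of the following condition. We say that $V$ has the
\emph{$\kappa$-intersection property} if every family of submodules with
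zero intersection has a subfamily of cardinality at most $\kappa$ with zero
intersection.

We prove that, for every module, the $\kappa$-intersection property is
equivalent to both lattice conditions (Section 3). It follows that all five
conditions are equivalent for every commutative ring (Section 4). This
solves the displayed problem in the commutative case and answers the
question of \cite{ehs} affirmatively there. It also gives the best possible
bound on the number of exceptional factors over commutative rings which are
not productively bounded. For Ore domains, on the other hand, the question
has a negative answer: we construct productively bounded simple Ore domains
$R$ for which $L_R$ is not transversally bounded (Section 5).

All rings are nonzero, associative and unital. Modules are right modules,
and `ideal' means two-sided ideal. The letter $V$ always denotes a nonzero
module and $\kappa$ an infinite cardinal. We work in ZFC. The five
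conditions, in the order in which they were introduced, are abbreviated to
$\kappa$-PB, $\kappa$-wPB, $\kappa$-TB, $\kappa$-UTB and $\kappa$-IP.

Our main tool is the limit of a family of submodules along a filter. Filters
are assumed to be proper. If $F$ is a filter on a set $T$ and
$(A_t)_{t\in T}$ is a family of submodules of $V$, then
\[
\lim\nolimits_F A_t=\bigl\{v\in V:\{t\in T:v\in A_t\}\in F\bigr\}
\]
is a submodule of $V$, and
\begin{equation}\label{lim}
\bigcap_{t\in S}A_t\ \subseteq\ \lim\nolimits_F A_t\ \subseteq\
\bigcup_{t\in T}A_t\qquad\text{for all }S\in F.
\end{equation}
The idea of applying an intersection property to such limits comes from
\cite[Lemma 3]{ehs}, where $F$ is the cofinite filter on an infinite subset
of $\omega$.

\section{Torsion products over arbitrary rings}

In this section we show that $\kappa$-wPB implies $\kappa$-PB. We first need
a filter on a set which is divided into levels, in such a way that the lower
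levels are negligible compared with the next one. Only in this step does the
argument depend on the kind of cardinal $\kappa$ is.

\begin{lemma}\label{levels}
Let $\theta=\cf\kappa$. There exist an increasing sequence
$(b_n)_{n<\theta}$ of ordinals below $\kappa$ with supremum $\kappa$,
pairwise disjoint sets $T_n$ $(n<\theta)$ of cardinality less than $\kappa$,
and a filter $F$ on $T=\bigcup_{n<\theta}T_n$ such that:

{\rm(a)} $\bigcup_{n\geq m}T_n\in F$ for every $m<\theta$;

{\rm(b)} if $W_m\subseteq T$ and $|W_m|\leq|b_m\times b_m\times T_m|$ for
all $m<\theta$, then
\[
\bigcup_{n<\theta}\Bigl(T_n\setminus\bigcup_{m<n}W_m\Bigr)\in F.
\]
\end{lemma}

\begin{proof}
Property (a) will be clear in each of the three cases.

If $\kappa=\aleph_0$, let $b_n=n$ and choose finite sets $T_n$ with
$|T_n|>n\sum_{m<n}m^2|T_m|$. Let $F$ consist of the sets $S\subseteq T$ for
which $|T_n\setminus S|/|T_n|$ tends to $0$. In (b) we have
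$|\bigcup_{m<n}W_m|<|T_n|/n$ for $n\geq1$, which suffices.

If $\kappa$ is regular and uncountable, let $b_n=n$ and $T_n=\{n\}$ for
$n<\kappa$, and let $F$ be generated by the closed unbounded subsets of
$\kappa$. In (b) each $W_m$ is bounded in $\kappa$. So the ordinals
$n<\kappa$ such that $W_m\subseteq n$ for all $m<n$ form a closed unbounded
set, and no such $n$ belongs to $\bigcup_{m<n}W_m$.

If $\kappa$ is singular, choose cardinals $b_n$ cofinal in $\kappa$ such that
$b_n$ exceeds both $\theta$ and $\sup_{m<n}b_m$, and let $|T_n|=b_n$. Let $F$
consist of the sets $S\subseteq T$ with $|T_n\setminus S|<b_n$ for all
sufficiently large $n<\theta$. Then (b) holds because
$|\bigcup_{m<n}W_m|\leq\theta\cdot\sup_{m<n}b_m<b_n$.
\end{proof}

The following splitting lemma is the main step, both here and in Section 3.

\begin{lemma}\label{split}
Suppose that $V$ has the $\kappa$-intersection property. Let
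$(A_i)_{i\in I}$ be a family of submodules such that, for every nonzero
$v\in V$, the set $I_v=\{i\in I:v\notin A_i\}$ has cardinality at least
$\kappa$. Then there are pairwise disjoint sets $N_\xi\subseteq I$
$(\xi<\kappa)$ such that $\bigcap_{i\in N_\xi}A_i=0$ for every $\xi$.
\end{lemma}

\begin{proof}
Take $\theta$, $b_n$, $T_n$, $T$ and $F$ from Lemma \ref{levels}. By
recursion on $\xi<\kappa$ we construct injective maps
$e_{\xi,\beta}:T\to I$ $(\beta<\kappa)$ such that
\begin{equation}\label{zero}
\bigcap_{\beta<\kappa}\lim\nolimits_F A_{e_{\xi,\beta}(t)}=0
\end{equation}
and, for all $\beta<\kappa$ and $n<\theta$,
\begin{equation}\label{avoid}
e_{\xi,\beta}(T_n)\cap e_{\eta,\gamma}(T_n)=\emptyset
\quad\text{whenever }\eta<\xi\text{ and }\eta,\gamma<b_n.
\end{equation}

Suppose that the maps $e_{\eta,\gamma}$ with $\eta<\xi$ are given. For
$n<\theta$, the set
\[
Z_n=\bigcup\{e_{\eta,\gamma}(T_n):\eta<\min(\xi,b_n),\ \gamma<b_n\}
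\]
has cardinality less than $\kappa$. For each nonzero $v\in V$ there is
therefore an injection $f_v:T\to I_v$ with $f_v(T_n)\cap Z_n=\emptyset$ for
all $n$. Indeed, we can define $f_v$ one level at a time: since
$n<\cf\kappa$, the set $Z_n\cup\bigcup_{m<n}f_v(T_m)$ to be avoided at level
$n$ has fewer than $\kappa$ elements. By \eqref{lim}, the submodule
$\lim_F A_{f_v(t)}$ does not contain $v$. Hence these submodules have zero
intersection, and at most $\kappa$ of them already have zero intersection.
List the corresponding maps $f_v$, with repetitions if necessary, as
$(e_{\xi,\beta})_{\beta<\kappa}$. This completes the recursion.

For $n<\theta$ and $\xi<b_n$ put
\[
E_{\xi,n}=\bigcup_{\beta<b_n}e_{\xi,\beta}(T_n),\qquad
E_n=\bigcup_{\xi<b_n}E_{\xi,n}.
\]
For fixed $n$ the sets $E_{\xi,n}$ are pairwise disjoint by \eqref{avoid},
and $|E_n|\leq|b_n\times b_n\times T_n|$. For $\xi<\kappa$ define
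\[
N_\xi=\bigcup\Bigl\{E_{\xi,n}\setminus\bigcup_{m<n}E_m\ :\
n<\theta,\ \xi<b_n\Bigr\}.
\]
If $i\in N_\xi$ and $n$ is least with $i\in E_n$, then $\xi$ is the unique
ordinal below $b_n$ with $i\in E_{\xi,n}$. So the $N_\xi$ are pairwise
disjoint.

Now fix $\xi,\beta<\kappa$ and write $e=e_{\xi,\beta}$. Since $e$ is
injective, Lemma \ref{levels}(b) applies to the sets $W_m=e^{-1}(E_m)$.
Together with Lemma \ref{levels}(a), it shows that
\[
S=\bigcup\Bigl\{T_n\setminus\bigcup_{m<n}W_m\ :\
n<\theta,\ \max(\xi,\beta)<b_n\Bigr\}
\]
belongs to $F$. By construction $e(S)\subseteq N_\xi$, so \eqref{lim} gives
\[
\bigcap_{i\in N_\xi}A_i\subseteq\bigcap_{t\in S}A_{e(t)}
\subseteq\lim\nolimits_F A_{e_{\xi,\beta}(t)}.
\]
This holds for every $\beta$, and hence $\bigcap_{i\in N_\xi}A_i=0$ by
\eqref{zero}.
\end{proof}

To apply Lemma \ref{split} to annihilators we need an easy observation. For
domains and $\kappa=\aleph_0$ it is \cite[Lemma 1.1]{gz}, as quoted in
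\cite[Lemma 1]{ehs}.

\begin{lemma}\label{nec}
If $R$ is weakly $\kappa$-productively bounded, then every family
$\mathcal A$ of ideals of $R$ with zero intersection has a subfamily of
cardinality at most $\kappa$ with zero intersection.
\end{lemma}

\begin{proof}
The module $M=\bigoplus_{A\in\mathcal A}R/A$ is faithful, so $M^\kappa$
contains an element $(m_\xi)_{\xi<\kappa}$ with zero annihilator. Let
$\mathcal A'\subseteq\mathcal A$ be the union of the finite supports of the
$m_\xi$. Then $|\mathcal A'|\leq\kappa$. As the ideals are two-sided,
$\bigcap\mathcal A'$ annihilates every $m_\xi$, and so it is zero.
\end{proof}

\begin{theorem}\label{pb}
For every ring $R$ and every infinite cardinal $\kappa$, weak
$\kappa$-productive boundedness of $R$ is equivalent to $\kappa$-productive
boundedness of $R$.
\end{theorem}

\begin{proof}
One implication is trivial. Let $R$ be $\kappa$-wPB, and let
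$(M_i)_{i\in I}$ be a family of modules such that each nonzero element of
$R$ acts nontrivially on at least $\kappa$ of them. We must show that
$\prod_{i\in I}M_i$ is not torsion.

The ideals of $R$ are its submodules over
$R^{\rm op}\otimes_{\mathbb Z}R$, and by Lemma \ref{nec} this module has
$\kappa$-IP. Apply Lemma \ref{split} to the ideals $A_i=\ann(M_i)$. We obtain
disjoint sets $N_\xi\subseteq I$ $(\xi<\kappa)$ such that each of the
modules $P_\xi=\prod_{i\in N_\xi}M_i$ is faithful. Then
$\prod_{\xi<\kappa}P_\xi$ is not torsion, and it embeds in
$\prod_{i\in I}M_i$.
\end{proof}

\section{Submodule lattices}

For submodule lattices, the intersection property alone implies the
strongest of the boundedness conditions.

\begin{theorem}\label{lattice}
For a nonzero module $V$ over any ring and an infinite cardinal $\kappa$,
the following are equivalent:

{\rm(1)} $L_V$ is $\kappa$-transversally bounded;

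{\rm(2)} $L_V$ is uniformly $\kappa$-transversally bounded;

{\rm(3)} $V$ has the $\kappa$-intersection property.
\end{theorem}

\noindent\emph{Remark.} The proof that (3) implies (1) attaches a filter to
each transversal, selects $\kappa$ of the resulting limits, and pastes the
selected transversals together. In the countable case this scheme has
precedents in the study of tightness of topological spaces. See \cite{arb},
and especially the proof by Aurichi and Bella \cite[Section 2]{aub} that
productively countably tight spaces have countable strong fan tightness.
They paste along an almost disjoint family of size $2^{\aleph_0}$, which
would also serve here for $\kappa=\aleph_0$. To avoid assumptions on cardinal
arithmetic for larger $\kappa$, we generate the filters from an independent
family of functions, a device familiar from the construction of ultrafilters
\cite{k1}.

\begin{lemma}\label{filters}
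Let $H$ be a set with $|H|\leq2^\kappa$. There are filters $F_h$ $(h\in H)$
on $\kappa$ with the following property: for each nonempty $Y\subseteq H$
with $|Y|\leq\kappa$, there is a map $p_Y:\kappa\to Y$ such that
$p_Y^{-1}(h)\in F_h$ for all $h\in Y$.
\end{lemma}

\begin{proof}
The set $\mathcal Y$ of all such $Y$ has cardinality at most
$(2^\kappa)^\kappa=2^\kappa$. The Hewitt--Marczewski--Pondiczery theorem
\cite[Theorem 2.3.15]{e} states that a product of at most $2^\kappa$ spaces,
each with a dense subset of cardinality at most $\kappa$, again has such a
dense subset. Give each $Y$ the discrete topology, let
$\{z_\xi:\xi<\kappa\}$ be dense in $\prod_{Y\in\mathcal Y}Y$, and put
$p_Y(\xi)=z_\xi(Y)$.

If $Y_1,\dots,Y_s\in\mathcal Y$ all contain $h$, then by density there is a
$\xi$ with $p_{Y_j}(\xi)=h$ for $j=1,\dots,s$. Thus, for fixed $h$, the sets
$p_Y^{-1}(h)$ with $h\in Y\in\mathcal Y$ have the finite intersection
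property. Let $F_h$ be the filter they generate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lattice}]
Clearly (2) implies (1). Assume (1), and let $\mathcal A$ be a family of
submodules with zero intersection. The constant family $X_\xi=\mathcal A$
$(\xi<\kappa)$ must have an unbounded transversal, and this gives (3).

Now assume (3). We first prove (1). For this it suffices to find an unbounded
transversal of any family $(X_\xi)_{\xi<\kappa}$ with $\bigcap X_\xi=0$ for
all $\xi$. By (3) we may assume that $|X_\xi|\leq\kappa$, so that the set
$H=\prod_{\xi<\kappa}X_\xi$ of transversals has cardinality at most
$2^\kappa$. Take filters $F_h$ as in Lemma \ref{filters}, and put
\[
B_h=\lim\nolimits_{F_h}h(\xi)\qquad(h\in H).
\]
For each nonzero $v\in V$ there is an $h\in H$ with $v\notin h(\xi)$ for all
$\xi$, and then $v\notin B_h$ by \eqref{lim}. So $\bigcap_{h\in H}B_h=0$, and
(3) yields a nonempty $Y\subseteq H$ with $|Y|\leq\kappa$ and
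$\bigcap_{h\in Y}B_h=0$. Let $g$ be the transversal which, for each $h\in Y$,
agrees with $h$ on $p_Y^{-1}(h)$. By \eqref{lim},
\[
\bigcap_{\xi<\kappa}g(\xi)\subseteq\bigcap_{\xi\in p_Y^{-1}(h)}h(\xi)
\subseteq B_h\qquad\text{for all }h\in Y.
\]
Hence $g$ is unbounded, and (1) holds.

To prove (2), let $(X_i)_{i\in I}$ be a family of nonempty subsets of $L_V$
such that each nonzero $v\in V$ lies outside $A_i=\bigcap X_i$ for at least
$\kappa$ indices $i$. Take disjoint sets $N_\xi$ from Lemma \ref{split}, and
put $X'_\xi=\bigcup_{i\in N_\xi}X_i$. Then $\bigcap X'_\xi=0$ for all
$\xi<\kappa$, so by (1) the family $(X'_\xi)_{\xi<\kappa}$ has an unbounded
transversal $g$. Choose $i_\xi\in N_\xi$ with $g(\xi)\in X_{i_\xi}$. The
indices $i_\xi$ are distinct, so $i_\xi\mapsto g(\xi)$ extends to a
transversal of $(X_i)_{i\in I}$, and this transversal is unbounded.
\end{proof}

\section{Commutative rings}

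We now combine the two preceding sections. The next theorem covers all
commutative rings. Already for $\kappa=\aleph_0$, it removes the hypothesis of
Krull dimension from the commutative result \cite[Theorem 8]{ehs}.

\begin{theorem}\label{comm}
Let $R$ be a commutative ring or, more generally, a ring in which every
nonzero right ideal contains a nonzero ideal. For each infinite cardinal
$\kappa$ the following are equivalent:

{\rm(1)} $R$ is weakly $\kappa$-productively bounded;

{\rm(2)} $R$ is $\kappa$-productively bounded;

{\rm(3)} $L_R$ is $\kappa$-transversally bounded;

{\rm(4)} $L_R$ is uniformly $\kappa$-transversally bounded;

{\rm(5)} every family of ideals of $R$ with zero intersection has a subfamily
of cardinality at most $\kappa$ with zero intersection.
\end{theorem}

\begin{proof}
Given modules $M_i$, put $X_i=\{\ann(m):m\in M_i\}$. Then
$\bigcap X_i=\ann(M_i)$, and $\prod M_i$ is torsion exactly when all
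transversals of $(X_i)$ are bounded. So (4) implies (2). Trivially (2)
implies (1), and (1) implies (5) by Lemma \ref{nec}. In view of Theorem
\ref{lattice}, it remains to deduce from (5) that the right module $R_R$ has
$\kappa$-IP. For commutative $R$ there is nothing to prove.

In general, write $A^\circ$ for the largest ideal contained in a right ideal
$A$. If $\mathcal A$ is a family of right ideals with zero intersection, (5)
gives $\mathcal A'\subseteq\mathcal A$ with $|\mathcal A'|\leq\kappa$ and
$\bigcap_{A\in\mathcal A'}A^\circ=0$. The right ideal $\bigcap\mathcal A'$
then contains no nonzero ideal, so it is zero.
\end{proof}

For a commutative ring $R$, let $\iota(R)$ be the least infinite cardinal
$\kappa$ satisfying (5). It exists and is at most $|R|+\aleph_0$, since one
ideal is enough to exclude each nonzero element. Theorem \ref{comm} thus
gives a sharp bound over every commutative ring.

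\begin{corollary}\label{sharp}
Let $R$ be a commutative ring. In every torsion direct product of
$R$-modules, all but fewer than $\iota(R)$ factors are annihilated by a
single nonzero element. For every infinite $\kappa<\iota(R)$, there is a
torsion direct product of $\kappa$ faithful modules. \qed
\end{corollary}

Condition (5) is easy to carry along ring extensions. Together with Theorem
\ref{comm}, the following result extends \cite[Theorems 10 and 12]{ehs},
which deal with countably generated extensions.

\begin{theorem}\label{ext}
Let $D\subseteq R$ be commutative domains, and suppose that $R$ has
transcendence degree at most $\kappa$ over $D$. If $D$ is
$\kappa$-productively bounded, then so is $R$.
\end{theorem}

\begin{proof}
We use Theorem \ref{comm} for both rings. Let $\mathcal A$ be a family of
ideals of $R$ with zero intersection, and let $\mathcal B$ consist of the
intersections of its subfamilies of cardinality at most $\kappa$. We must
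show that $0\in\mathcal B$.

Let $E$ be a finitely generated $D$-submodule of $R$, and choose
$B\in\mathcal B$ so that $B\cap E$ has least possible rank over $D$. Suppose
that $0\neq b\in B\cap E$. Since $bD\cong D$ has $\kappa$-IP, there is a
$B'\in\mathcal B$ with $B'\cap bD=0$. Then $B\cap B'\cap E$ has smaller rank
than $B\cap E$, a contradiction. So $B\cap E=0$.

Choose a transcendence basis $X\subseteq R$ over $D$. The ring $D[X]$ is a
union of at most $\kappa$ finitely generated $D$-submodules, so some
$B\in\mathcal B$ satisfies $B\cap D[X]=0$. A nonzero element of $B$ would
satisfy a polynomial equation over $D[X]$ with nonzero constant term, and
that term would lie in $B$. Hence $B=0$.
\end{proof}

Every infinite cardinal $\lambda$ occurs as $\iota(R)$ for a domain $R$.
Indeed, let $R$ be a polynomial ring in $\lambda$ variables over a field.
Theorem \ref{ext} gives $\iota(R)\leq\lambda$. The ideals generated by
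cofinite sets of variables have zero intersection, while any fewer than
$\lambda$ of them contain a common variable. So $\iota(R)=\lambda$.

Condition (5) cannot be weakened by restricting it to chains. The choice of
the cardinal $\beth_\omega$ in the following proof is suggested by the
analogous distinction between Lindel\"of and linearly Lindel\"of spaces
\cite{k2}.

\begin{theorem}\label{chains}
There is a commutative B\'ezout domain which is not productively bounded,
although each of its chains of ideals with zero intersection has a countable
subchain with zero intersection.
\end{theorem}

\begin{proof}
Let $\mu_0=\aleph_0$, $\mu_{n+1}=2^{\mu_n}$ and $\mu=\sup_{n<\omega}\mu_n$.
Call a function $\mu\to\mathbb Z$ \emph{$n$-small} if its values lie in
$[-n,n]$ and its support has cardinality at most $\mu_n$. The functions which
are $n$-small for some $n<\omega$ form a lattice-ordered group $G$ under the
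pointwise operations. By the Krull--Kaplansky--Jaffard--Ohm theorem
\cite[Chapter III, \S5]{fs}, every lattice-ordered abelian group is the group
of divisibility of a B\'ezout domain. So there are a B\'ezout domain $R$, with
quotient field $K$, and a surjective homomorphism $w:K^\times\to G$ such that
$a\in K^\times$ lies in $R$ if and only if $w(a)\geq0$. We write $\chi_S$ for
the characteristic function of $S\subseteq\mu$.

For $\alpha<\mu$ choose $q_\alpha\in R$ with $w(q_\alpha)=\chi_{\{\alpha\}}$.
The ideals $q_\alpha R$ have zero intersection, but any countably many of
them have nonzero intersection. By Lemma \ref{nec}, $R$ is not PB.

Say that an ideal has \emph{type $n$} if it contains a nonzero element $a$
with $w(a)$ $n$-small. Such an $a$ has at most $\mu_{n+1}$ divisors up to
units. Since $R$ is B\'ezout, every ideal containing $a$ is generated by
divisors of $a$. Hence an ideal of type $n$ is contained in at most
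$\mu_{n+2}$ ideals.

Let $\mathcal C$ be a chain of ideals with zero intersection, and suppose that
all its members have type $n$ for one fixed $n$. We claim that
$|\mathcal C|\leq\mu_{n+3}$. Otherwise take a subchain $\mathcal C'$ of
cardinality $\mu_{n+3}$. It has no lower bound in $\mathcal C$, so every
member of $\mathcal C$ contains a member of $\mathcal C'$, and
$|\mathcal C|\leq\mu_{n+3}\cdot\mu_{n+2}=\mu_{n+3}$ after all. In each
$A\in\mathcal C$ choose $a_A\neq0$ with $w(a_A)$ $n$-small, and let $S$ be the
union of the supports of the $w(a_A)$. Then $n\chi_S\in G$, and an element
with this value is a nonzero multiple of every $a_A$. This contradicts
$\bigcap\mathcal C=0$.

So for each $n$ there is an $A_n\in\mathcal C$ which does not have type $n$.
Every element of $G$ is $n$-small for some $n$, and therefore
$\bigcap_{n<\omega}A_n=0$.
\end{proof}

\section{Simple Ore domains}

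Theorems \ref{pb} and \ref{lattice} hold over all rings. We conclude by
showing that the link between them given by Theorem \ref{comm} breaks down
for Ore domains, and that the gap can be arbitrarily large.

\begin{theorem}\label{ore}
For every infinite cardinal $\kappa$ there is a simple left and right Ore
domain $R$ which is productively bounded, although $L_R$ is not
$\kappa$-transversally bounded. In particular, $L_R$ is not transversally
bounded.
\end{theorem}

\noindent\emph{Remark.} It follows that Lemma \ref{nec} is false for right
ideals. Thus \cite[Lemma 1]{ehs} is an exception to the remark in the
introduction of that paper that its results pass to Ore domains when ideals
are replaced by right ideals. Theorems 4 and 5 of \cite{ehs} are unaffected,
being special cases of our Theorems \ref{pb} and \ref{lattice}. The
coefficient ring below is modelled on Nagata's noetherian domain of infinite
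dimension \cite[Appendix, Example 1]{n}, and the induction on degrees is
adapted from the proof of \cite[Theorem 10]{ehs}.

\begin{proof}
Let $C$ be the polynomial ring over a field in variables $y_{n,\alpha}$, where
$n\in\mathbb Z$ and $\alpha<\kappa^+$. Let $\mathfrak p_n$ be the prime ideal
generated by the $n$th block of variables
$\{y_{n,\alpha}:\alpha<\kappa^+\}$, and let $D$ be the localization of $C$ at
$C\setminus\bigcup_n\mathfrak p_n$. Put $\mathfrak m_n=\mathfrak p_nD$. A
nonzero polynomial involves only finitely many blocks, so a nonzero element
of $D$ lies in only finitely many $\mathfrak m_n$.

We first check that every proper ideal of $D$ lies in some $\mathfrak m_n$. It
suffices to show that an ideal $A$ of $C$ which lies in no $\mathfrak p_n$ has
an element outside $\bigcup_n\mathfrak p_n$. Take $0\neq f\in A$. By prime
avoidance there is a $g\in A$ outside each of the finitely many
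$\mathfrak p_n$ containing $f$. Choose $s$ so that neither $f$ nor $g$
involves the $s$th block, and put $y=y_{s,0}$. Then
$f+yg\notin\mathfrak p_s$. For $n\neq s$, the images of $f$ and $g$ in the
polynomial ring $C/\mathfrak p_n$ do not involve $y$ and are not both zero, so
$f+yg\notin\mathfrak p_n$ as well.

Let $\sigma$ be the automorphism of $D$ over the ground field with
$\sigma(y_{n,\alpha})=y_{n+1,\alpha}$, and let
\[
R=D[x,x^{-1};\sigma],\qquad xd=\sigma(d)x\quad(d\in D).
\]
If $K$ is the quotient field of $D$, then $K[x,x^{-1};\sigma]$ is a principal
left and right ideal domain. Each of its elements can be multiplied into $R$,
on either side, by a nonzero element of $D$. So $R$ is a left and right Ore
domain. Put $R_\ell=\sum_{j=0}^{\ell}x^jD$ for $\ell\geq0$, and $R_{-1}=0$.
Right multiplication by powers of $x$ shows that every nonzero right ideal has
nonzero intersection with some $R_\ell$.

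\smallskip
\emph{The lattice $L_R$ is not $\kappa$-TB.} For finite
$E\subseteq\kappa^+$, let $A_E$ be the ideal of $D$ generated by the
$y_{0,\alpha}$ with $\alpha\notin E$. These variables generate a prime ideal
of $C$ contained in $\mathfrak p_0$, and this prime is therefore $A_E\cap C$.
It follows that $\bigcap_EA_E=0$. Hence the right ideals
$A_ER=\bigoplus_{j\in\mathbb Z}A_Ex^j$ have zero intersection, whereas any
$\kappa$ of them contain a common variable. Now apply Theorem \ref{lattice}.

\smallskip
\emph{The ring $R$ is simple.} Let $J$ be a nonzero ideal, and take a nonzero
$r=\sum_{j=0}^{\ell}x^jd_j$ in $J\cap R_\ell$ with $\ell$ minimal. If
$\ell>0$ and $y$ is one of the variables, then
\[
x^{-1}(yr-ry)=\sum_{j=1}^{\ell}x^{j-1}\bigl(\sigma^{-j}(y)-y\bigr)d_j
\]
is a nonzero element of $J\cap R_{\ell-1}$, which is impossible. So $J\cap D$
is a nonzero ideal of $D$, stable under $\sigma$ and $\sigma^{-1}$. If it were
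proper, it would lie in one $\mathfrak m_n$, hence in all of them, and so it
would be zero. Thus $J=R$.

\smallskip
\emph{The ring $R$ is PB.} We show that a torsion product has only finitely
many nonzero factors. It suffices to prove that
$\prod_{\ell,n<\omega}M_{\ell,n}$ is not torsion when all $M_{\ell,n}$ are
nonzero.

For an element $m$ of any $R$-module we have
\begin{equation}\label{shift}
\ann_D(mx^j)=\sigma^{-j}\bigl(\ann_D(m)\bigr).
\end{equation}
If $m\neq0$, then $\ann_D(m)$ lies in some $\mathfrak m_s$. So by
\eqref{shift}, $M_{\ell,n}$ has an element whose annihilator in $D$ is
contained in $\mathfrak m_n$. As $\bigcap_{n<\omega}\mathfrak m_n=0$, the
module $P_\ell=\prod_{n<\omega}M_{\ell,n}$ is not torsion over $D$. Again by
\eqref{shift}, its $D$-torsion elements form an $R$-submodule. Let $Q_\ell$ be
the quotient by this submodule. Then $Q_\ell$ is nonzero and torsion-free over
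$D$, and it is faithful because $R$ is simple.

Starting from $B_{-1}=R$, we choose $u_\ell\in Q_\ell$ recursively so that the
right ideals $B_\ell=B_{\ell-1}\cap\ann_R(u_\ell)$ satisfy
$B_\ell\cap R_\ell=0$. Suppose that $B_{\ell-1}\cap R_{\ell-1}=0$. If
$B_{\ell-1}\cap R_\ell=0$, take $u_\ell=0$. Otherwise pick a nonzero
$r\in B_{\ell-1}\cap R_\ell$, and choose $u_\ell$ with $u_\ell r\neq0$. Let
$r'$ be any nonzero element of $B_{\ell-1}\cap R_\ell$, and write
$r\equiv x^\ell d$ and $r'\equiv x^\ell d'$ modulo $R_{\ell-1}$. Then $d$ and
$d'$ are nonzero, and $r'd-rd'\in B_{\ell-1}\cap R_{\ell-1}=0$. Since $Q_\ell$
is torsion-free over $D$, we get $u_\ell r'd=u_\ell rd'\neq0$. Hence
$r'\notin B_\ell$, as required.

The right ideal $\bigcap_\ell B_\ell$ meets every $R_\ell$ trivially, so it is
zero. Thus $(u_\ell)_{\ell<\omega}$ has zero annihilator, and so has any of
its preimages in $\prod_{\ell<\omega}P_\ell=\prod_{\ell,n<\omega}M_{\ell,n}$.
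\end{proof}

\end{document}
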